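\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathpartir}
\usepackage[square,authoryear,semicolon]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\steps}{\longmapsto}
\newcommand{\rs}{\rightsquigarrow}
\newcommand{\ds}[2]{\langle #1/#2\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\cond}{\mathsf{if}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\base}{\mathsf{base}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\elim}{\mathbb{S}^1\text{-}\mathsf{elim}}
\newcommand{\Not}{\mathsf{not}}
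\newcommand{\notel}{\mathsf{notel}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\hcom}{\mathsf{hcom}}
\DeclareMathOperator{\val}{val}

\title{A Short Proof of Canonicity for\\Abstract Cubical Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the abstract cubical realizability of Angiuli, Harper, and Wilson, a type
classifies untyped programs that may mention dimension names. Evaluation does
not commute with substitution for these names, so a member of a type must give
equal results in whichever order the two are performed. Their main theorem is
that this semantics validates the rules of a simple higher-dimensional type
theory, and that its closed booleans evaluate to true or false.

We give a short, self-contained proof for the same programs, judgments, and
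rules. A rule is checked by evaluating it once, with no case analysis on
substitutions. One induction yields the eliminators of both higher inductive
types and the involutivity of negation. One equation then accounts for every
coercion along the negation line.

We also show that canonicity for the formally derivable terms needs no
higher-dimensional semantics. It follows from an ordinary logical relation in
which dimensions range over $\{0,1\}$.
\end{abstract}

\section{Introduction}

The aim of this paper is a short proof of the main theorem of \citet{ahw},
which we cite as Part~I. The theory in question has booleans with freely added
composites, the circle, products, functions, and a line $\Not_x$ from $\bool$
to itself along which coercion is negation. Its judgments are defined from an
untyped operational semantics. The theorem is the following.
\begin{center}
\textit{The judgments satisfy every rule of the theory, and every closed
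boolean\\ without dimension names evaluates to exactly one of true and false.}
\end{center}
The second half can be read off from the definition of $\bool$. The first half
gives it content, and takes up most of Part~I. We prove both. The rules are
established at every dimension, for open terms, and for all semantic types and
members, whether or not they are derivable. No result of Part~I or its sequels
is assumed.

Later proofs of cubical canonicity treat richer theories.
\citet{partii}, \citet{partiii}, and \citet{partiv} extend the semantics of
Part~I, and the last two papers organize it around a collection of lemmas on
coherence. \citet{huber} independently uses a similar coherence condition for
a typed reduction. \citet{chs} avoid reduction by a sconing construction inside
a presheaf category; their conclusion is a judgmental equality in a formal
theory, and does not concern the evaluation of untyped programs.

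All of these arguments define computability at every dimension. For the terms
\emph{derivable} by the rules of Part~I this is unnecessary, and
Section~\ref{sec:endpoints} proves their canonicity directly in less than a
page. That argument is independent of the main one, which is needed to recover
the semantics of Part~I itself. We make no claim about dependent types.

\section{Overview}

Membership in a type quantifies over two successive dimension substitutions.
Part~I verifies its hard rules by splitting into cases on what each
substitution does. Three observations remove this work.

First, an instance of a rule remains an instance of that rule after a
substitution. If all instances are proved together, it suffices to evaluate
each of them as it stands (Lemma~\ref{lem:test}).

Second, the boolean eliminator, the circle eliminator, double negation, and the
identity all evaluate their argument and then pass through a composite. Two
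operations of this kind that agree on the generators agree everywhere
(Lemma~\ref{lem:unique}). This one induction on values replaces five in Part~I.

Third, for the remaining types we prove the computation rule for any term
\emph{equal to} a constructor form. Every member is such a term, so the
elimination and eta rules follow by equational reasoning, and the composition
rules follow from those. For the negation line the computation rule is
\[
M\doteq\notel_r(Q)
\quad\Longrightarrow\quad
\coe_{x.\Not_x}^{r\rs r'}(M)\doteq\notel_{r'}(Q).
\]
Its proof has four short cases. The corresponding case analysis in Part~I has
twenty-two.

\subsection*{Acknowledgements}

The language, judgments, and rules are those of Part~I. The closest earlier
techniques are those of \citet{partiii} and \citet{partiv}.
Lemma~\ref{lem:test} merges their introduction, coherent expansion, and
evaluation lemmas (compare also the expansion lemma of \citet{huber}), and we
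claim only its formulation. The induction on a least fixed point in
Lemma~\ref{lem:unique} follows the same papers, and its passage from values to
terms is a form of Cavallo and Harper's elimination lemma for eager terms.
Stating tube conditions by quantifying over substitutions is taken from
\citet{partii}. The pair of maps between $\bool$ and $\Not_r$ is a special case
of the glueing and unglueing of \citet{cchm}. The construction of a type system
by stages is in the manner of \citet{allen}, and Section~\ref{sec:endpoints}
uses the method of \citet{tait}. What we add is the reduction of the theorem to
Lemmas~\ref{lem:unique} and~\ref{lem:coe}, and the observation that end points
suffice for derivable terms.

\section{Programming language}

\subsection{Terms}

A \emph{dimension} $r,s,w$ is a constant $\e\in\{0,1\}$ or a name $x,y,z$. We
put $\bar\e=1-\e$. Terms are taken up to renaming of bound variables and names,
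which are always chosen fresh.
\[\begin{aligned}
M,A::={}& a\mid A\to B\mid A\times B\mid\bool\mid\Circ\mid\Not_r
 \mid\lambda a.M\mid\app(M,N)\mid\pair MN\mid\fst(M)\mid\snd(M)\\
\mid{}&\true\mid\false\mid\cond_A(M;T,F)\mid\base\mid\lp_r
 \mid\elim_A(M;P,z.L)\\
\mid{}&\notel_r(M)\mid\coe_{x.A}^{r\rs r'}(M)\mid\hcom_A(p)\\
p::={}&(s,\ r\rs r',\ M;\ y.N^0,\ y.N^1)
\end{aligned}\]
The \emph{box} $p$ collects the arguments of a composition: its \emph{extent}
$s$, its direction $r\rs r'$, its \emph{cap} $M$, and its \emph{tubes} $N^\e$.
The \emph{faces} of $p$ are the terms that its composite will be required to
equal:
\[
N^\e\ds{r'}y\quad\text{if }s=\e,\qquad\qquad M\quad\text{if }r=r'.
\]
Thus $p$ is \emph{faceless} exactly when $s$ is a name and $r\ne r'$.

A term \emph{at} a finite set of names $\Psi$ has no free term variables and
has its free names in $\Psi$. A substitution $\psi:\Psi'\to\Psi$ sends $\Psi$
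to $\Psi'\cup\{0,1\}$, and takes $M$ to its \emph{instance} $M\psi$ at $\Psi'$.
For a term $E$ with a hole we write $E[M]$ for the result of filling the hole,
and $E[p]$ for the result of applying $E$ to the cap and tubes of $p$; for
example, $\fst(p)$ is a box. If $K$ is a face of $p$, then $K\psi$ is a face of
$p\psi$ and $E[K]$ is a face of $E[p]$.

The letter $D$ stands for $\bool$ or $\Circ$. The \emph{generators} of $\bool$
are $\true$ and $\false$, and those of $\Circ$ are $\base$ and the terms
$\lp_x$. We abbreviate
\[
\neg M=\cond_\bool(M;\false,\true),\qquad
c^{r\rs r'}(M)=\coe_{x.\Not_x}^{r\rs r'}(M),\qquad
u_r(M)=c^{r\rs1}(M).
\]

\subsection{Operational semantics}

The \emph{values} are $A\to B$, $A\times B$, $D$, $\Not_x$, $\lambda a.M$,
$\pair MN$, $\notel_x(M)$, the generators, and $\hcom_D(p)$ for faceless $p$.
The operators $\app$, $\fst$, $\snd$, $\cond_A$, $\elim_A$, and $c^{x\rs r}$
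take a step by stepping their first argument. The terms $\hcom_A(p)$ and
$\coe_{x.A}^{r\rs r'}(M)$ take a step by stepping $A$. The other steps are as
follows.

\paragraph{Booleans and circle}
If $p$ has a face, then $\hcom_D(p)$ steps to it, choosing the tube face when
there are two. In the last two lines below, $p$ is faceless.
\begin{gather*}
\cond_A(\true;T,F)\steps T\qquad \cond_A(\false;T,F)\steps F\qquad
\lp_\e\steps\base\qquad \coe_{x.D}^{r\rs r'}(M)\steps M\\
\elim_A(\base;P,z.L)\steps P\qquad \elim_A(\lp_x;P,z.L)\steps L\ds xz\\
\cond_A(\hcom_\bool(p);T,F)\steps\hcom_A(\cond_A(p;T,F))\\
\elim_A(\hcom_{\Circ}(p);P,z.L)\steps\hcom_A(\elim_A(p;P,z.L))
\end{gather*}

\paragraph{Product and function types}
\begin{gather*}
\fst(\pair MN)\steps M\qquad\snd(\pair MN)\steps N\qquad
\app(\lambda a.M,N)\steps M[N/a]\\
\hcom_{A\times B}(p)\steps\pair{\hcom_A(\fst(p))}{\hcom_B(\snd(p))}\\
\hcom_{A\to B}(p)\steps\lambda a.\hcom_B(\app(p,a))\\
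\coe_{x.A\times B}^{r\rs r'}(M)\steps
 \pair{\coe_{x.A}^{r\rs r'}(\fst(M))}{\coe_{x.B}^{r\rs r'}(\snd(M))}\\
\coe_{x.A\to B}^{r\rs r'}(M)\steps
 \lambda a.\coe_{x.B}^{r\rs r'}(\app(M,\coe_{x.A}^{r'\rs r}(a)))
\end{gather*}

\paragraph{Not}
\begin{gather*}
\Not_\e\steps\bool\qquad\notel_0(M)\steps\neg M\qquad\notel_1(M)\steps M\\
c^{\e\rs\e}(M)\steps M\qquad c^{\e\rs\bar\e}(M)\steps\neg M\qquad
c^{x\rs r}(\notel_x(M))\steps\notel_r(M)\\
c^{0\rs x}(M)\steps\notel_x(\neg M)\qquad c^{1\rs x}(M)\steps\notel_x(M)\\
\coe_{x.\Not_y}^{r\rs r'}(M)\steps M\ \ (x\ne y)\qquad
\hcom_{\Not_x}(p)\steps\notel_x(\hcom_\bool(u_x(p)))
\end{gather*}

By inspection, stepping is deterministic, introduces no free names, and stops
at values. We write $M\Downarrow V$, or $V=\val(M)$, when $M\steps^*V$ and $V$
is a value. A statement that mentions $\val(M)$ asserts that it exists.

\section{Meaning explanations}
\label{sec:meanings}

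A \emph{type system} lets certain values at each $\Psi$ name partial
equivalence relations (PERs) on the values at $\Psi$.

\begin{definition}
A term $A$ at $\Psi$ is a \emph{pretype} if, for all composable $\psi,\psi'$,
the terms $A\psi\psi'$ and $\val(A\psi)\psi'$ evaluate to names of the same
PER. We write $\approx_A$ for the PER named by $\val(A)$. Pretypes $A$ and $B$
are \emph{equal} if $\approx_{A\psi}$ and $\approx_{B\psi}$ coincide for all
$\psi$.
\end{definition}

\begin{definition}\label{def:eq}
For a pretype $A$ and terms $M,N$ at $\Psi$, we say
\begin{enumerate}
\item $M\sim N$ in $A$ when $\val(M)\approx_A\val(N)$;
\item $M\equiv N$ in $A$ when $M\psi\sim N\psi$ in $A\psi$ for all $\psi$;
\item $M\in A\ [\Psi]$, or $M$ is a \emph{member} of $A$, when
$M\psi\equiv\val(M\psi)$ in $A\psi$ for all $\psi$;
\item $M\doteq N\in A\ [\Psi]$ when $M$ and $N$ are members and $M\equiv N$.
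\end{enumerate}
\end{definition}

Unfolded, the last clause says that $M\psi\psi'$, $\val(M\psi)\psi'$,
$N\psi\psi'$, and $\val(N\psi)\psi'$ always have related values, which is the
definition in Part~I. The three relations are PERs, and $\equiv$ and $\doteq$
are closed under substitution. Equal pretypes have the same relations. We omit
$A$ and $\Psi$ when they are clear, and every statement is made for all $\Psi$.

\begin{definition}\label{def:open}
Let $\Gamma=a_1{:}A_1,\dots,a_n{:}A_n$ list pretypes at $\Psi$, and let $B$ be
another. We say $\Gamma\gg M\doteq M'\in B\ [\Psi]$ when
$M\psi\gamma\doteq M'\psi\gamma'\in B\psi$ for all $\psi$ and all term
substitutions $\gamma,\gamma'$ with
$\gamma(a_i)\doteq\gamma'(a_i)\in A_i\psi$ for each $i$. When $M'$ is $M$ we
write $\Gamma\gg M\in B$.
\end{definition}

\begin{remark}
Part~I removes one hypothesis at a time: $\Gamma,a{:}A\gg M\doteq M'\in B$
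means that $\Gamma\psi\gg M\psi[N/a]\doteq M'\psi[N'/a]\in B\psi$ whenever
$\Gamma\psi\gg N\doteq N'\in A\psi$. The definitions agree, by induction on the
length of $\Gamma$. To obtain ours, take $N,N'$ to be the last components of
$\gamma,\gamma'$. To obtain theirs, given further $\psi',\gamma,\gamma'$,
extend $\gamma,\gamma'$ by $N\psi'\gamma$ and $N'\psi'\gamma'$.
\end{remark}

\begin{definition}\label{def:box}
Let $p=(s,r\rs r',M;y.N^0,y.N^1)$ and $q=(s,r\rs r',O;y.P^0,y.P^1)$. We say
$p\doteq q$ in $A$ when $M\doteq O\in A\ [\Psi]$ and, for each $\e$ and each
$\psi:\Psi'\to\Psi$ with $s\psi=\e$,
\[
N^\e\psi\doteq P^\e\psi\in A\psi\ [\Psi',y]
\qquad\text{and}\qquad
N^\e\ds ry\psi\doteq M\psi\in A\psi\ [\Psi'].
\]
When $p\doteq p$ we call $p$ a box \emph{in $A$}.
\end{definition}

This is a PER closed under substitution. Corresponding faces of equal boxes are
equal, and by the last equation any two faces of a box in $A$ are equal. If
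$a{:}A\gg E[a]\doteq E'[a]\in B$ and $p\doteq q$ in $A$, then
$E[p]\doteq E'[q]$ in $B$, equation by equation. We use these facts silently.

\begin{definition}\label{def:type}
A pretype is \emph{cubical} if, in each of its instances, $V\approx W$ implies
$V\doteq W$. It is \emph{weakly cubical} if, in each instance, $V\approx W$
implies $V\equiv W$. It is \emph{Kan} if each of its instances $A$ satisfies:
\begin{itemize}
\item[(H1)] if $p\doteq q$ in $A$, then $\hcom_A(p)\doteq\hcom_A(q)\in A$;
\item[(H2)] if $K$ is a face of a box $p$ in $A$, then
$\hcom_A(p)\doteq K\in A$;
\item[(C)] if $A$ is at $(\Psi,x)$ and $M\doteq N\in A\ds rx\ [\Psi]$, then
$\coe_{x.A}^{r\rs r'}(M)\doteq\coe_{x.A}^{r\rs r'}(N)\in A\ds{r'}x\ [\Psi]$.
\end{itemize}
A \emph{type} is a cubical Kan pretype, and types are equal when they are equal
pretypes.
\end{definition}

\begin{remark}\label{rem:kan}
These are the Kan conditions of Part~I. For $s=x$, every $\psi$ in
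Definition~\ref{def:box} factors through $\ds\e x$, so it is enough to take
$\psi=\ds\e x$. For constant $s$ it is enough to take the identity. This gives
the premises used in Part~I, whose four conditions are (H1) for $s$ a name,
(H2) for $s$ a name, (H2) for tube faces, and (C). The remaining cases of (H1)
and (H2) have $s$ constant, and follow from the third condition because the
faces involved are equal.
\end{remark}

\subsection{Basic lemmas}

\begin{lemma}[Evaluation test]\label{lem:test}
Let $\mathcal S$ be a set of quadruples $(\Psi,A,M,N)$, closed under dimension
substitution, where $A$ is a weakly cubical pretype and $M,N$ are terms at
$\Psi$. Suppose that in each quadruple $M\sim N$ in $A$, and $N$ is a value or
a member of $A$. Then in each quadruple $M\doteq N\in A\ [\Psi]$.
\end{lemma}
\begin{proof}
Closure of $\mathcal S$ gives $M\equiv N$, and so $N\equiv N$. Whether $N$ is a
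value or a member, we then have $N\equiv\val(N)$. Weak cubicality gives
$\val(N)\equiv\val(M)$, so
\[
M\equiv N\equiv\val(N)\equiv\val(M).
\]
By closure the same holds for every instance of the quadruple. Hence $M$ and
$N$ are members.
\end{proof}

To prove a rule \emph{by the test} is to let $\mathcal S$ consist of all its
conclusions whose premises hold. This set will always be closed under
substitution because the premises are.

\begin{lemma}\label{lem:basic}
Let $A$ be weakly cubical and $N\in A$.
\begin{enumerate}
\item If $M\equiv N$, then $M\doteq N$. In particular, $\val(N)\doteq N$.
\item \emph{(Head expansion.)} If $M\psi\steps^*N\psi$ for all $\psi$, then
$M\doteq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the test to the instances of $(\Psi,A,M,N)$.
\end{proof}

\section{Types}
\label{sec:types}

We work in any type system that assigns the PERs specified in this section;
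Remark~\ref{rem:exists} constructs one. Instances of types are types, so each
class of pretypes below is closed under substitution. It therefore suffices to
check the conditions of Definition~\ref{def:type} for an arbitrary pretype of
the class, without passing to an instance.

\subsection{Booleans and circle}

The relations $\approx_D$ form the least family of PERs, indexed by $\Psi$,
such that
\begin{enumerate}
\item $G\approx_D G$ for each generator $G$ of $D$ at $\Psi$, and
\item $\hcom_D(p)\approx_D\hcom_D(q)$ whenever $p\doteq q$ in $D$ and $p$ is
faceless.
\end{enumerate}
These clauses define a monotone operator on families of relations, and it
preserves PERs. Iterating it from the empty family, with unions at limits,
reaches its least fixed point through PERs. So $\approx_D$ exists, it is also
the least closed family of relations (as in Part~I), and every related pair
comes from one of the clauses.

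\paragraph{Pretype}
$D$ is a value without names, hence a pretype. Moreover,
\begin{equation}\label{eq:lock}
p\doteq q\text{ in }D\quad\Longrightarrow\quad\hcom_D(p)\sim\hcom_D(q).
\end{equation}
For faceless boxes this is the second clause. Otherwise the two sides step to
corresponding faces. The hypothesis of \eqref{eq:lock} is closed under
substitution, and every instance of a generator evaluates to a generator. Hence
$D$ is weakly cubical.

\paragraph{Introduction}
The values $\true$, $\false$, and $\base$ are members by the test. Head
expansion gives $\lp_\e\doteq\base$. So $\lp_r$ is always a value or a member,
and $\lp_r\sim\lp_r$. The test gives $\lp_r\in\Circ$.

\paragraph{Kan}
If $K$ is a face of a box $p$ in $D$, then $K$ is a member, and $\hcom_D(p)$
steps to a face equal to $K$. The test gives (H2). Consequently $\hcom_D(q)$ is
a value or a member for every box $q$ in $D$, and the test with \eqref{eq:lock}
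gives (H1). Head expansion gives $\coe_{x.D}^{r\rs r'}(M)\doteq M$ for
$M\in D$, and hence (C).

\paragraph{Cubical}
This follows from the introduction rules and (H1). Thus $D$ is a type.

\paragraph{Computation}
Let $A$ be a type with $T,F,P\in A$, and let $L\in A\ [\Psi,z]$ satisfy
$L\ds\e z\doteq P$ for both $\e$. Then
\begin{gather*}
\cond_A(\true;T,F)\doteq T,\qquad\cond_A(\false;T,F)\doteq F,\\
\elim_A(\base;P,z.L)\doteq P,\qquad\elim_A(\lp_r;P,z.L)\doteq L\ds rz.
\end{gather*}
The first three hold by head expansion. The fourth holds by the test: its left
side steps to its right side if $r$ is a name, and otherwise reduces to
$P\doteq L\ds rz$.

\paragraph{Elimination}
We isolate the two properties of an eliminator that matter.

\begin{definition}
Let $A$ be a type. A term $E$ with a hole is a \emph{fold} from $D$ to $A$ if
the following hold for $(E,A)$ and all its instances:
\begin{itemize}
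\item[(F1)] $M\steps M'$ implies $E[M]\steps E[M']$;
\item[(F2)] $E[\hcom_D(p)]\steps^*\hcom_A(E[p])$ for every faceless $p$.
\end{itemize}
Two folds $E,E'$ from $D$ to $A$ \emph{match} if
$E\psi[G]\doteq E'\psi[G]\in A\psi$ for all $\psi:\Psi'\to\Psi$ and all
generators $G$ at $\Psi'$.
\end{definition}

\begin{lemma}\label{lem:commute}
If $E$ is a fold from $D$ to $A$ and $E[p]$ is a box in $A$, then
$E[\hcom_D(p)]\doteq\hcom_A(E[p])\in A$.
\end{lemma}
\begin{proof}
We use the test. The right side is a member by (H1). If $p$ is faceless, apply
(F2). Otherwise $\hcom_D(p)$ steps to a face $K$ of $p$, so the left side steps
to $E[K]$. This is a face of $E[p]$, and equals the right side by (H2).
\end{proof}

\begin{lemma}\label{lem:unique}
If $E,E'$ are matching folds from $D$ to $A$ and $M\doteq N\in D$, then
$E[M]\doteq E'[N]\in A$.
\end{lemma}
\begin{proof}
For values at $\Psi$, let $V\mathrel RW$ mean that $E[V]\doteq E'[W]$ for all
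matching folds $E,E'$ from $D$ to any type at $\Psi$. If $(E,E')$ match, then
so do $(E',E)$, $(E,E)$, and all their instances. Thus $R$ is a family of PERs.
Write $\equiv_R$ and $\doteq_R$ for the relations defined from $R$ in place of
$\approx_D$. We claim that, for matching folds,
\begin{equation}\label{eq:claim}
M\doteq_RN\quad\Longrightarrow\quad E[M]\doteq E'[N].
\end{equation}
First, $M\equiv_RN$ implies $E[M]\equiv E'[N]$: under any $\psi$, the two sides
reduce by (F1) to the equal terms $E\psi[\val(M\psi)]$ and
$E'\psi[\val(N\psi)]$. If $M\doteq_RN$, then also $M\equiv_R\val(M)$, so
$E[M]\equiv E'[\val(M)]$. The last term is a member because
$\val(M)\mathrel R\val(M)$. Lemma~\ref{lem:basic}(1) now shows that $E[M]$ is a
member, and then that $E[M]\doteq E'[N]$.

It remains to show that $R$ is closed under the two clauses. Then
${\approx_D}\subseteq R$, so $M\doteq N$ implies $M\doteq_RN$, and
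\eqref{eq:claim} applies. The first clause holds by the definition of matching.
For the second, let $p\doteq_Rq$. Applying \eqref{eq:claim} to each equation of
Definition~\ref{def:box} gives $E[p]\doteq E'[q]$. By Lemma~\ref{lem:commute}
and (H1),
\[
E[\hcom_D(p)]\doteq\hcom_A(E[p])\doteq\hcom_A(E'[q])\doteq E'[\hcom_D(q)].
\qedhere
\]
\end{proof}

By the operational semantics, $\cond_A(-;T,F)$ and $\elim_A(-;P,z.L)$ are
folds. By the computation rules, two such folds with equal branches match. So,
under the hypotheses of those rules, Lemma~\ref{lem:unique} says that each
eliminator sends equal arguments and equal branches to equal members of $A$.
These are the elimination rules.

The terms $\neg\neg(-)$ and $(-)$ are also folds from $\bool$ to $\bool$, and
they match by head expansion. The same lemma therefore gives
\begin{equation}\label{eq:notnot}
\neg\neg M\doteq M\qquad\text{for all }M\in\bool.
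\end{equation}

\subsection{Products}

For types $A$ and $B$, the PER of $A\times B$ relates exactly the pairs
$\pair MN$ and $\pair{M'}{N'}$ with $M\doteq M'\in A$ and $N\doteq N'\in B$.

\paragraph{Pretype, introduction, and cubical}
Every instance of $A\times B$ is a value naming a PER, so it is a pretype.
Instances of related pairs are related values, so related pairs are equal
members by Definition~\ref{def:eq}. This is both the introduction rule and
cubicality.

\paragraph{Computation}
If $M\in A$, $N\in B$, and $P\doteq\pair MN$, then $\fst(P)\doteq M$ and
$\snd(P)\doteq N$. Indeed, $P\Downarrow\pair{M'}{N'}$ with $M'\doteq M$ and
$N'\doteq N$. The projections reduce to $M'$ and $N'$, and the test applies.

\paragraph{Elimination and eta}
Let $P\doteq P'$. By Lemma~\ref{lem:basic}, both equal $\val(P)=\pair MN$,
whose components are members. Hence $\fst(P)\doteq M\doteq\fst(P')$, likewise
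for $\snd$, and $\pair{\fst(P)}{\snd(P)}\doteq\pair MN\doteq P$.

\paragraph{Kan}
For a box $p$ in $A\times B$ we have
\[
\hcom_{A\times B}(p)\doteq\pair{\hcom_A(\fst(p))}{\hcom_B(\snd(p))}.
\]
Indeed, the right side sends equal boxes to equal members, by elimination, (H1)
for $A$ and $B$, and introduction. Head expansion then gives the equation, and
(H1) with it. If $K$ is a face of $p$, the right side equals
$\pair{\fst(K)}{\snd(K)}\doteq K$, which is (H2). Likewise the reduct of a
coercion sends equal arguments to equal members, by elimination, (C) for $A$
and $B$, and introduction. Head expansion gives (C).

\subsection{Functions}

For types $A$ and $B$, the PER of $A\to B$ relates exactly the terms
$\lambda a.M$ and $\lambda a.M'$ with $a{:}A\gg M\doteq M'\in B$.

\paragraph{Pretype, introduction, and cubical}
These hold as for products, because the open judgment is closed under
dimension substitution.

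\paragraph{Computation}
If $a{:}A\gg M\in B$, $F\doteq\lambda a.M$, and $N\in A$, then
$\app(F,N)\doteq M[N/a]$. Indeed, $F\Downarrow\lambda a.M'$ with
$a{:}A\gg M'\doteq M\in B$. The application reduces to
$M'[N/a]\doteq M[N/a]$, and the test applies.

\paragraph{Elimination and eta}
Let $F\doteq F'$. Both equal $\val(F)=\lambda a.M$, where $a{:}A\gg M\in B$.
For all $\psi$ and $N\doteq N'\in A\psi$ we get
\[
\app(F\psi,N)\doteq M\psi[N/a]\doteq M\psi[N'/a]\doteq\app(F'\psi,N').
\]
This contains the elimination rule, and shows that
$\lambda a.\app(F,a)\doteq\lambda a.M\doteq F$.

\paragraph{Kan}
If $p\doteq q$ in $A\to B$ and $N\doteq N'\in A\psi$, then
$\app(p\psi,N)\doteq\app(q\psi,N')$ in $B\psi$. By (H1) for $B$, introduction,
and head expansion,
\[
\hcom_{A\to B}(p)\doteq\lambda a.\hcom_B(\app(p,a))
\doteq\lambda a.\hcom_B(\app(q,a))\doteq\hcom_{A\to B}(q).
\]
If $K$ is a face of $p$, then $\app(K\psi,N)$ is a face of $\app(p\psi,N)$. So
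by (H2) for $B$ the second term equals $\lambda a.\app(K,a)\doteq K$. Finally,
the reduct of a coercion sends equal arguments to equal members, by (C) for
$A$, elimination, (C) for $B$, and introduction. Head expansion gives (C).

\subsection{Not}

The PER of $\Not_x$ relates exactly the terms $\notel_x(Q)$ and $\notel_x(Q')$
with $Q\doteq Q'\in\bool$.

\paragraph{Pretype}
An instance of $\Not_r$ is either a value $\Not_x$, or a term $\Not_\e$ all of
whose instances evaluate to $\bool$. So $\Not_r$ is a pretype, and $\Not_\e$ is
equal to $\bool$. If $Q\doteq Q'\in\bool$, then
$\notel_r(Q)\sim\notel_r(Q')$ in $\Not_r$: by definition if $r$ is a name, by
$Q\doteq Q'$ if $r=1$, and by $\neg Q\doteq\neg Q'$ if $r=0$. Together with the
weak cubicality of $\bool$, this shows that $\Not_r$ is weakly cubical.

\paragraph{Introduction}
For $Q\in\bool$, head expansion gives $\notel_0(Q)\doteq\neg Q$ and
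$\notel_1(Q)\doteq Q$. So $\notel_r(Q)$ is always a value or a member. By the
test, $Q\doteq Q'\in\bool$ implies $\notel_r(Q)\doteq\notel_r(Q')\in\Not_r$.

\paragraph{Cubical}
For $\Not_x$ this is the introduction rule, and for $\Not_\e$ it is the
cubicality of $\bool$.

\paragraph{Computation}
Every $M\in\Not_r$ equals $\notel_r(Q)$ for some $Q\in\bool$. If $r$ is a name,
use $M\doteq\val(M)$. If $r=1$, take $Q=M$. If $r=0$, take $Q=\neg M$ and use
\eqref{eq:notnot}. Coercion leaves this $Q$ unchanged:

\begin{lemma}\label{lem:coe}
If $Q\in\bool$ and $M\doteq\notel_r(Q)\in\Not_r$, then
$c^{r\rs r'}(M)\doteq\notel_{r'}(Q)\in\Not_{r'}$.
\end{lemma}
\begin{proof}
The right side is a member. By the test, it suffices to reduce the left side to
a term equal to it.
\begin{enumerate}
\item If $r$ is a name, then $M\Downarrow\notel_r(Q')$ with $Q'\doteq Q$, and
the left side reduces to $\notel_{r'}(Q')$.
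\item If $r=r'$ is a constant, the left side steps to $M$.
\item If $r=1\ne r'$, then $M\doteq Q$. The left side steps to
$\notel_{r'}(M)$ or, when $r'=0$, to $\neg M\doteq\notel_0(M)$.
\item If $r=0\ne r'$, then $\neg M\doteq\neg\neg Q\doteq Q$. The left side
steps to $\notel_{r'}(\neg M)$ or, when $r'=1$, to
$\neg M\doteq\notel_1(\neg M)$.\qedhere
\end{enumerate}
\end{proof}

For $M\in\bool$, the rules $c^{\e\rs\e}(M)\doteq M$ and
$c^{\e\rs\bar\e}(M)\doteq\neg M$ hold by head expansion.

\paragraph{Eta}
Equal members of $\Not_r$ equal the same $\notel_r(Q)$, so by
Lemma~\ref{lem:coe} each $c^{r\rs r'}$ sends them to equal members of
$\Not_{r'}$. For $r'=1$ the lemma gives $u_r(M)\doteq Q\in\bool$, and hence
\begin{equation}\label{eq:eta}
\notel_r(u_r(M))\doteq M\qquad\text{for all }M\in\Not_r.
\end{equation}

\paragraph{Kan}
We have just proved (C) for $x.\Not_x$. For $x.\Not_w$ with $w\ne x$, every
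instance of the coercion reduces to its argument, and head expansion gives (C).
For composition we prove by the test that, for every box $p$ in $\Not_w$,
\begin{equation}\label{eq:hcomnot}
\hcom_{\Not_w}(p)\doteq\notel_w(\hcom_\bool(u_w(p))).
\end{equation}
The right side sends equal boxes to equal members, because each of its three
operations respects equality. If $w$ is a name, the left side steps to it. If
$w=\e$, the left side steps to $\hcom_\bool(p)$. Let $E$ be the fold $\neg(-)$
if $\e=0$ and the fold $(-)$ if $\e=1$, so that $\notel_\e(Q)\doteq E[Q]$ for
$Q\in\bool$. Then $E[u_\e(p)]\doteq p$ by \eqref{eq:eta}, and by
Lemma~\ref{lem:commute} the right side equals
\[
E[\hcom_\bool(u_\e(p))]\doteq\hcom_\bool(E[u_\e(p)])\doteq\hcom_\bool(p).
\]
This proves \eqref{eq:hcomnot}, and (H1) with it. If $K$ is a face of $p$, the
right side of \eqref{eq:hcomnot} equals $\notel_w(u_w(K))\doteq K$, which is
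(H2).

\begin{remark}\label{rem:exists}
A type system with all these PERs exists. Begin with the PERs of $\bool$,
$\Circ$, and $\Not_x$. At each stage, add those of $A\times B$ and $A\to B$ for
the current types $A$ and $B$, and take unions at limits. The judgments about a
pretype, including the judgment that it is a type, consult only PERs that have
already been assigned. Later stages therefore do not change them, and no value
receives two PERs at the same $\Psi$. Since the values form a set, the process
stabilizes.
\end{remark}

\section{Summary}
\label{sec:summary}

We now list the rules. They include all those of Part~I. The formation rules
say that $\bool$, $\Circ$, and $\Not_r$ are types, that $\Not_\e$ equals
$\bool$, and that $A\times B$ and $A\to B$ are types when $A$ and $B$ are.
Below, $A$ and $B$ are assumed to be types (at $(\Psi,x)$ in the rule for
$\coe$), and the ambient $\Gamma$ and $\Psi$ are omitted.

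\paragraph{Function and product types}
\begin{mathpar}
\inferrule{a{:}A\gg M\in B}{\lambda a.M\in A\to B}\and
\inferrule{F\in A\to B\\N\in A}{\app(F,N)\in B}\and
\inferrule{a{:}A\gg M\in B\\N\in A}{\app(\lambda a.M,N)\doteq M[N/a]\in B}\and
\inferrule{F\in A\to B}{F\doteq\lambda a.\app(F,a)\in A\to B}\and
\inferrule{M\in A\\N\in B}
 {\pair MN\in A\times B\\\fst(\pair MN)\doteq M\in A\\
  \snd(\pair MN)\doteq N\in B}\and
\inferrule{P\in A\times B}
 {\fst(P)\in A\\\snd(P)\in B\\P\doteq\pair{\fst(P)}{\snd(P)}\in A\times B}
\end{mathpar}

\paragraph{Booleans and circle}
\begin{mathpar}
\true\in\bool\and\false\in\bool\and\base\in\Circ\and\lp_r\in\Circ\and
\lp_\e\doteq\base\in\Circ\and
\inferrule{M\in\bool\\T,F\in A}{\cond_A(M;T,F)\in A}\and
\inferrule{T,F\in A}
 {\cond_A(\true;T,F)\doteq T\in A\\\cond_A(\false;T,F)\doteq F\in A}\and
\inferrule{M\in\Circ\\P\in A\\L\in A\ [\Psi,z]\\
  (\forall\e)\ L\ds\e z\doteq P\in A}{\elim_A(M;P,z.L)\in A}\and
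\inferrule{L\in A\ [\Psi,z]\\(\forall\e)\ L\ds\e z\doteq P\in A}
 {\elim_A(\base;P,z.L)\doteq P\in A\\\elim_A(\lp_r;P,z.L)\doteq L\ds rz\in A}
\end{mathpar}

\paragraph{Hcom, coe, and not}
\begin{mathpar}
\inferrule{p\text{ in }A}{\hcom_A(p)\in A}\and
\inferrule{p\text{ in }A\\K\text{ a face of }p}{\hcom_A(p)\doteq K\in A}\and
\inferrule{M\in A\ds rx}{\coe_{x.A}^{r\rs r'}(M)\in A\ds{r'}x}\and
\inferrule{M\in\bool}
 {\notel_r(M)\in\Not_r\\c^{\e\rs\e}(M)\doteq M\in\bool\\
  c^{\e\rs\bar\e}(M)\doteq\neg M\in\bool}
\end{mathpar}
For a box of extent $\e$, the premise ``$p$ in $A$'' abbreviates $M\in A$,
$N^\e\in A\ [\Psi,y]$, and $N^\e\ds ry\doteq M\in A$. For extent $x$, it
abbreviates $M\in A$ together with the last two judgments for both $\e$, with
$\ds\e x$ applied throughout them, including to $\Gamma$.

We also include the \emph{binary form} of each typing rule, in which every
membership becomes an equality while dimensions and type annotations stay
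fixed. Finally, we include the structural rules: hypothesis, weakening,
exchange, substitution of terms and dimensions, symmetry, transitivity, and
replacement of a type by an equal one.

\begin{theorem}[Soundness]\label{thm:sound}
The judgments of Section~\ref{sec:meanings} satisfy all these rules.
\end{theorem}
\begin{proof}
The structural rules are immediate from Definition~\ref{def:open}, since closed
equality is a PER, is closed under substitution, and is the same in equal
types. Section~\ref{sec:types} proves the other rules, with their binary forms,
for empty $\Gamma$. In general, fix $\psi,\gamma,\gamma'$ as in
Definition~\ref{def:open}. They commute with the term formers, and turn the
premises of a rule into those of its closed form. (For a tube of extent $x$,
note that any $\psi\psi'$ sending $x$ to $\e$ factors through $\ds\e x$.) This
proves the typing rules and their binary forms. In each remaining conclusion
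$M\doteq N$, the left side is well typed by those rules, so
$M\psi\gamma\doteq M\psi\gamma'\doteq N\psi\gamma'$.
\end{proof}

\begin{theorem}[Canonicity]\label{thm:canon}
If $M\in\bool\ [\emptyset]$, then exactly one of $M\Downarrow\true$ and
$M\Downarrow\false$ holds, and terms equal to $M$ have the same value.
\end{theorem}
\begin{proof}
A box without free names has constant extent, so it has a face. At $\emptyset$,
therefore, $\approx_\bool$ relates only $\true$ to $\true$ and $\false$ to
$\false$. Now $M\doteq N$ gives $\val(M)\approx_\bool\val(N)$, and values are
unique by determinacy.
\end{proof}

Read the rules as an inductive definition, with contexts made of derivable
types. The two theorems then have the following consequence.

\begin{corollary}\label{cor:formal}
If $M\doteq N\in\bool\ [\emptyset]$ is derivable in the empty context, then $M$
and $N$ both evaluate to $\true$ or both evaluate to $\false$.
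\end{corollary}

\subsection{A direct proof for derivable terms}
\label{sec:endpoints}

Corollary~\ref{cor:formal} also has a proof that uses nothing from
Sections~\ref{sec:meanings} and~\ref{sec:types}. The derivable types are built
from $\bool$, $\Circ$, and $\Not_r$ by $\times$ and $\to$. For each such $A$,
define $M\asymp_AN$ on terms at $\emptyset$ as follows.
\begin{enumerate}
\item At $\bool$ and every $\Not_r$: both evaluate to $\true$, or both to
$\false$.
\item At $\Circ$: both evaluate to $\base$.
\item At $A\times B$: $\fst(M)\asymp_A\fst(N)$ and $\snd(M)\asymp_B\snd(N)$.
\item At $A\to B$: $\app(M,Q)\asymp_B\app(N,Q')$ whenever $Q\asymp_AQ'$.
\end{enumerate}
The relation is unchanged by dimension substitution in $A$ and by derivable
type equality. By induction on $A$, it is a PER, and it is closed under
\emph{expansion}: $M\steps M'\asymp_AN$ implies $M\asymp_AN$. Two further facts
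about terms at $\emptyset$ follow by induction on $A$ and expansion.
\begin{itemize}
\item[(a)] \emph{If $K$ is the tube face of $p$ and $K\asymp_AK'$, then
$\hcom_A(p)\asymp_AK'$.} At $\bool$, $\Circ$, and $\Not_\e$ the composite
reduces to $K$. At the other types, let $E$ be a projection or an application.
Then $E[\hcom_A(p)]$ reduces to the composite of $E[p]$ at a smaller type, and
the tube face of $E[p]$ is $E[K]$.
\item[(b)] \emph{$\coe_{x.A}^{\e\rs\e'}$ preserves $\asymp_A$.} At a base type,
the coercion of $M$ reduces to $M$ or to $\neg M$, and the choice does not
depend on $M$. At a product or function type, a projection or application of
the coercion reduces to coercions at the component types.
\end{itemize}

We now show by induction on derivations that $\Gamma\gg M\doteq N\in A\ [\Psi]$
implies $M\psi\gamma\asymp_AN\psi\gamma'$, for every $\psi:\emptyset\to\Psi$
and all componentwise related $\gamma,\gamma'$. The structural rules hold
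because $\asymp$ is a PER with the invariance noted above. The rules for
functions, products, and booleans hold by the definition of $\asymp$ and
expansion, as in the simply typed lambda calculus.

In the other rules, $\psi$ has replaced every free name by a constant. A loop
steps to $\base$. A circle eliminator reduces to its branch $P$, which the
premises relate to both ends of $L$. The terms $\notel_\e(M)$ and
$c^{\e\rs\e'}(M)$ step to $M$ or $\neg M$, which gives their rules. The rule
for $\coe$ is (b). A box has some extent $\e$, and its tube premise, with $y$
sent to $r'\psi$, relates the tube faces on the two sides. By (a), this gives
the typing rule for $\hcom$, its binary form, and the equation for a tube face.
When $r=r'$, the last premise of the box relates the tube face to the cap,
which gives the other equation.

The case of empty $\Gamma$ and $\Psi$, with $A=\bool$, is
Corollary~\ref{cor:formal}.\qed

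\begin{remark}
This interpretation identifies $\lp_x$ with $\base$, which the judgments of
Section~\ref{sec:meanings} distinguish. It therefore proves the corollary, but
does not replace Theorem~\ref{thm:sound}.
\end{remark}

\end{document}
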